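\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\df}{\colon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{{\rm op}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
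\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}

\begin{document}

\title{Symmetry of $\tau$-regular modules over selfinjective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeifer asked whether an algebra has the same $\tau$-regular and
$\tau^-$-regular modules as soon as this is true generically.
For every selfinjective algebra $A$, tame or wild, we give a positive answer
for the modules which stay regular under taking powers.
We also characterize this symmetry by a finite condition:
each vertex of the Newton polytope of $A$ has to give a
$2$-Iwanaga-Gorenstein factor algebra $B=A/\fa$ with
$\fa/\fa^2\cong\Ext^2_B(DB,B)$.
This settles the question for selfinjective algebras with additive maximal ranks.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm

\section{Introduction and main results}\label{sec:1}

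We fix an algebraically closed field $K$ and a basic finite-dimensional
$K$-algebra $A$. Modules are finite-dimensional left modules unless we say
otherwise, and $D=\Hom_K(-,K)$.

\subsection{$\tau$-regular modules}
For $M\in\md(A)$, put
$$
E(M):=\dim\Hom_A(M,\tau M),\qquad E^-(M):=\dim\Hom_A(\tau^-M,M).
$$
Let $c(M)$ be the codimension at $M$ of the orbit of $M$ in its module variety.
The module is \emph{$\tau$-regular} if $c(M)=E(M)$, and \emph{$\tau^-$-regular}
if $c(M)=E^-(M)$. Both conditions are open, and such a module lies on only one
irreducible component. We write $\irr^\tau(A)$ and $\irr^{\tau^-}(A)$ for the
sets of components which contain a module of the respective kind.

\subsection{Symmetry conditions}
Bobi\'nski and Schr\"oer \cite{BS26b} compare the following properties:
\begin{itemize}\itemsep2mm
\item[(S1)] $E(M)=E^-(M)$ for every module $M$;
\item[(S2)] a module is $\tau$-regular if and only if it is $\tau^-$-regular;
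\item[(S3)] $\irr^\tau(A)=\irr^{\tau^-}(A)$.
\end{itemize}
Each of them implies the next. The main theorem of \cite{BS26b} says that for a
monomial algebra all three are equivalent, and that they single out the
Jacobian algebras. For finite global dimension they single out the hereditary
algebras \cite{BS25,BS26b}.

Condition (S1) is now understood for all algebras.
By Bobi\'nski--Hartung--Schr\"oer \cite[Theorem~1.9]{BHS26}, it holds exactly
when $\tau\Omega S$ and $\Omega^{-1}S$ agree up to injective summands for all
simple modules $S$, or equivalently when $A$ is a generalized Jacobian algebra.
This does not decide (S2) or (S3). For instance, the selfinjective algebra
$K[x,y]/(x^2,y^2)$ satisfies (S2) but not (S1).
Whether (S3) implies (S2) is a question of Pfeifer, recorded as open in
\cite[Section~1.4]{BS26b}.

\subsection{Strongly $\tau$-regular modules}
We call $M$ \emph{strongly $\tau$-regular} if $M^t$ is $\tau$-regular for all
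$t\ge1$. Let $\irr^\tau_{\rm st}(A)$ be the set of components containing such a
module. The same terminology is used for $\tau^-$.

For projective modules $P_1,P_0$, let $r(P_1,P_0)$ be the largest rank of a
homomorphism $P_1\to P_0$. By \cite[Theorem~1.5]{BS26a}, every $\tau$-regular
module is strongly $\tau$-regular if and only if
\begin{equation}\label{eq:star}
r(P_1^t,P_0^t)=t\cdot r(P_1,P_0)\quad\text{for all $P_1,P_0$ and all $t\ge1$.}
\tag{$\star$}
\end{equation}
This holds for tame algebras and for many wild ones, but not for all algebras
\cite{BS26a}.

\subsection{Vertex ideals}
The \emph{Newton polytope} of a module is the convex hull of the dimension
vectors of its submodules, see \cite{BKT14,F23}.
A \emph{right vertex ideal} of $A$ is a right ideal whose dimension vector is a
vertex of the Newton polytope of $A_A$. \emph{Left vertex ideals} are defined
using ${}_AA$, and a \emph{vertex ideal} is either of the two.
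Vertex ideals are two-sided, and there are only finitely many of them
(Proposition~\ref{prop:vertex}).

An algebra $B$ is \emph{$2$-Iwanaga-Gorenstein} if $\idim({}_BB)\le2$ and
$\pdim({}_BDB)\le2$. A module $X$ is \emph{rigid} if $\Ext^1_A(X,X)=0$.

\subsection{Main results}
Let $\Omega$ be the syzygy functor and $\nu$ the Nakayama functor of $A$.

\begin{Thm}\label{thm:main}
For a selfinjective algebra $A$, the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] A module is strongly $\tau$-regular if and only if it is strongly
$\tau^-$-regular;
\item[(ii)] $\irr^\tau_{\rm st}(A)=\irr^{\tau^-}_{\rm st}(A)$;
\item[(iii)] For each vertex ideal $\fa$ and $B=A/\fa$, both $A$-modules
$X\in\{B,DB\}$ are rigid and satisfy $\Omega^4X\cong\nu^{-1}X$ in
$\underline{\md}(A)$;
\item[(iv)] For each vertex ideal $\fa$, the algebra $B=A/\fa$ is
$2$-Iwanaga-Gorenstein, and
$$
\fa/\fa^2\cong\Ext^2_B(DB,B)
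$$
as left $B$-modules and as right $B$-modules.
\end{itemize}
If $A$ satisfies {\rm(S3)}, then these conditions hold.
\end{Thm}

There is no assumption on the representation type, on loops or on the
characteristic. Condition (iv) plays the role of the Jacobian condition in
\cite{BS26b}. The bimodule $\Ext^2_B(DB,B)$ is the one which turns a tilted
algebra into a cluster-tilted algebra \cite{ABS08}.

\begin{Cor}\label{cor:star}
Let $A$ be selfinjective with \eqref{eq:star}. Then {\rm(S2)}, {\rm(S3)} and the
finite conditions {\rm(iii)} and {\rm(iv)} are all equivalent.
\end{Cor}

Without \eqref{eq:star}, the implication from (S3) to (S2) still holds after
scaling. Here $\cZ(P_1,P_0)$ is the component containing the cokernels of the
maps $P_1\to P_0$ of maximal rank.

\begin{Cor}\label{cor:scaling}
Let $A$ be selfinjective with {\rm(S3)}. For all projective modules $P_1,P_0$
there is an $s\ge1$ such that, for every $t\ge1$, the $\tau$-regular and the
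$\tau^-$-regular modules in $\cZ(P_1^{st},P_0^{st})$ are the same.
\end{Cor}

In \cite[Proposition~1.6]{BS26b}, condition (S1) is shown to force
$\Omega^4S\cong\nu^{-1}S$ for the simple modules over a selfinjective algebra.
The weaker condition (S3) has a similar effect.

\begin{Cor}\label{cor:periodic}
Let $A$ be selfinjective with {\rm(S3)}. Then $\Omega^4X\cong\nu^{-1}X$ in
$\underline{\md}(A)$ for every $\tau$-rigid module $X$.
\end{Cor}

Part of Theorem~\ref{thm:main} holds for all algebras. We call a module $X$
\emph{balanced} if $\tau\Omega X$ and $\Omega^{-1}X$ are isomorphic up to
injective summands. If $A$ is selfinjective, then $\tau\cong\nu\Omega^2$, so this
is the periodicity in (iii).

\begin{Thm}\label{thm:general}
Let $A$ be arbitrary. In {\rm(iii)}, replace the periodicity by the requirement
that $X$ is balanced. Then
$$
{\rm(iii)}\implies{\rm(iv)}\implies{\rm(i)}\implies{\rm(ii)}
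\qquad\text{and}\qquad{\rm(S3)}\implies{\rm(ii)}.
$$
If {\rm(ii)} holds, then the left and right vertex ideals coincide. Moreover, for
each of them $B=A/\fa$ is $2$-Iwanaga-Gorenstein, and $B$ and $DB$ are rigid
$A$-modules.
\end{Thm}

\noindent{\bf Remarks}:
\begin{itemize}\itemsep2mm
\item[(a)] We do not answer Pfeifer's question in full. Two things are missing.
For algebras which are not selfinjective, we do not know whether (ii) forces
$B$ and $DB$ to be balanced. We also do not know whether (S3) implies
\eqref{eq:star}, and our argument does not reach $\tau$-regular modules which
are not strongly $\tau$-regular.
\item[(b)] Let $A$ be given by a $2$-cycle with arrows $a,b$ and relations
$ab=ba=0$. Then $\fa=Ka$ is a vertex ideal, $A/\fa$ is hereditary, and
$\fa/\fa^2\ne0$. So (iv) fails. This recovers the failure of (S3) observed in
\cite[Section~1.4]{BS26b}.
\end{itemize}

\subsection{Conventions}
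We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$, and
$\otimes$ for $\otimes_A$. The primitive idempotents $e_1,\dots,e_n$ correspond
to the simple modules $S(i)$, with projective covers $P(i)$ and injective
envelopes $I(i)$. A statement about a \emph{general} point of an irreducible
variety is one which holds on a dense open subset.

\subsection{Organization of the article}
Section~\ref{sec:2} lists the results we quote.
In Section~\ref{sec:3} we identify the vertex ideals with annihilators of
components. Theorem~\ref{thm:general} is proved in Section~\ref{sec:4}.
Section~\ref{sec:5} treats selfinjective algebras and contains the proofs of
Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries and known results}\label{sec:2}

Each statement below has a dual, obtained by applying it to $A^\op$.
Note that $D$ exchanges $\tau$-regular and $\tau^-$-regular modules.

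\subsection{Presentations of maximal rank}

\begin{Thm}[{\cite[Theorem~1.1]{BS25}}]\label{thm:rank}
The cokernel of a map of maximal rank between two projective modules is
$\tau$-regular. The minimal projective presentation of a $\tau$-regular module
has maximal rank.
\end{Thm}

In particular, direct summands of $\tau$-regular modules are $\tau$-regular.
We call a module \emph{disjoint} if the two terms of its minimal projective
presentation have no common non-zero summand.

\begin{Thm}[{\cite{P13,DF15}, see \cite[Section~5]{BS25}}]\label{thm:plamondon}
The cokernels of the maps $P_1\to P_0$ of maximal rank form a dense subset of a
component $\cZ(P_1,P_0)\in\irr^\tau(A)$. A property of isomorphism classes holds
for a general module in this component if and only if it holds for the cokernel
of a general map. Such a general module is disjoint.
\end{Thm}

\begin{Thm}[{\cite[Theorem~1.4]{BS26a}}]\label{thm:additive}
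Every $\tau$-regular module in a component $\cZ\in\irr^\tau_{\rm st}(A)$ is
strongly $\tau$-regular.
\end{Thm}

The regularity lemma \cite{IQS17,DM18} states that for a linear space $H$ of
matrices over $K$, the maximal rank in $H\otimes_KM_t(K)$ is divisible by $t$.
Take $H=\Hom_A(P_1,P_0)$. Then $r(P_1^t,P_0^t)/t$ is a bounded sequence of
integers, and it attains its maximum at some $t=s$. Taking direct sums of maps,
we get
\begin{equation}\label{eq:scale}
r(P_1^{st},P_0^{st})=t\cdot r(P_1^s,P_0^s)\quad\text{for all }t\ge1.
\end{equation}

\subsection{$\tau$-rigid modules}
A module $X$ is \emph{$\tau$-rigid} if $E(X)=0$, and \emph{$\tau^-$-rigid} if
$E^-(X)=0$. A $\tau$-rigid module has an open orbit, is strongly $\tau$-regular,
and is disjoint. Rigid modules of projective dimension at most one are
$\tau$-rigid. By \cite[Theorem~2.18]{AIR14}, a basic $\tau$-rigid module with
$n-1$ indecomposable summands has at most two indecomposable complements to a
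basic $\tau$-rigid module with $n$ summands.

\subsection{Hom functions}
For two functions of a module $M$, we write $\equiv$ if their difference is a
$\mathbb Z$-linear function of $\dimv(M)$. A minimal projective presentation and
a minimal injective presentation of $Y$ give
\begin{equation}\label{eq:AR}
\hom(Y,M)\equiv\hom(M,\tau Y),\qquad\hom(M,Y)\equiv\hom(\tau^-Y,M),
\end{equation}
see \cite[Section~IV.4]{ARS97}.
By Auslander's theorem \cite{B89}, the function $\hom(Y,-)$ determines $Y$.
Every linear function of $\dimv(M)$ has the form $\hom(P,M)-\hom(P',M)$ with
$P,P'$ projective. Hence $\hom(Y,M)\equiv\hom(Y',M)$ implies that $Y$ and $Y'$
are isomorphic up to projective summands.

\section{Vertex ideals and annihilators of components}\label{sec:3}

In this section $A$ is arbitrary.

\subsection{Adapted presentations}
For an ideal $\fa$ and $B=A/\fa$, put
\begin{align*}
\cX(\fa)&:=\{M\in\md(B)\mid\fa\otimes M=0,\ \pdim_B(M)\le1\},\\
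\cY(\fa)&:=\{M\in\md(B)\mid\Hom_A(\fa,M)=0,\ \idim_B(M)\le1\}.
\end{align*}
The duality $D$ exchanges these two classes for $A$ and $A^\op$.
For $B$-modules $M$ and $Y$, we have
\begin{equation}\label{eq:ext}
\Ext^1_A(M,Y)=\Ext^1_B(M,Y)\quad\text{if }\fa\otimes M=0\text{ or }
\Hom_A(\fa,Y)=0.
\end{equation}
Indeed, on the middle term of an extension, $\fa$ acts through a homomorphism
$\fa\otimes M\to Y$, which vanishes in both cases. We also note that
\begin{equation}\label{eq:extB}
\Ext^1_A(B,M)\cong\Hom_A(\fa,M)\quad\text{for }M\in\md(B).
\end{equation}

Let $f\df P_1\to P_0$ be a map of projective modules with cokernel $M$.
Its \emph{weight} is the function
$$
\theta(V):=\dim(V\otimes P_0)-\dim(V\otimes P_1)
$$
on right modules $V$. It is linear in $\dimv(V)$. For each right ideal $\fu$,
the space $M/\fu M$ is the cokernel of $(A/\fu)\otimes f$. Therefore
\begin{equation}\label{eq:bound}
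\dim M\ge\dim M/\fu M\ge\theta(A/\fu).
\end{equation}
We say that $f$ is \emph{adapted} to the ideal $\fa$ if $\dim M=\theta(A/\fa)$.

\begin{Lem}\label{lem:adapted}
\begin{itemize}\itemsep2mm
\item[(i)] The map $f$ is adapted to $\fa$ if and only if $B\otimes f$ is
injective and $\fa\otimes f$ is surjective. In this case $M\in\cX(\fa)$.
\item[(ii)] If $f$ is adapted to $\fa$, then for all $t\ge1$ the map
$f^{\oplus t}$ has maximal rank, and every map $P_1^t\to P_0^t$ of maximal rank
is adapted to $\fa$.
\item[(iii)] The minimal projective presentation of a module in $\cX(\fa)$ is
adapted to $\fa$. In particular, such a module is strongly $\tau$-regular.
\end{itemize}
\end{Lem}

\begin{proof}
(i): The snake lemma gives an exact sequence
$$
\Ker(B\otimes f)\to\fa\otimes M\to M\to B\otimes M\to0,
$$
and $\dim(B\otimes M)=\theta(B)+\dim\Ker(B\otimes f)$.
So $\dim M=\theta(B)$ if and only if $\Ker(B\otimes f)=0$ and $\fa\otimes M=0$.

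(ii): By \eqref{eq:bound}, each map $P_1^t\to P_0^t$ has a cokernel of dimension
at least $t\theta(B)$. This value is attained by $f^{\oplus t}$.

(iii): Let $f$ be the minimal presentation of $M\in\cX(\fa)$.
By \eqref{eq:ext}, we have $\ext^1_A(M,S)=\ext^1_B(M,S)$ for every simple
$B$-module $S$. Thus $B\otimes f$ is a minimal presentation over $B$, and it is
injective since $\pdim_B(M)\le1$. Now use (i), (ii) and Theorem~\ref{thm:rank}.
\end{proof}

\subsection{The ideal of a component}
Let $\cZ$ be a component containing a strongly $\tau$-regular or strongly
$\tau^-$-regular module $M$. The direct sums of $t$ modules from $\cZ$ form an
irreducible set containing $M^t$. So they lie in a unique component $\cZ_t$.
Define
$$
\fa_\cZ:=\{a\in A\mid aN=0\text{ for all $N\in\cZ_t$ and all $t\ge1$}\}.
$$
This definition does not distinguish between $\tau$ and $\tau^-$.
The ideal was introduced in \cite[Theorem~1.9]{BS26a}, where it is shown that
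$\cZ$ has generic projective dimension at most one over $A/\fa_\cZ$.
We need a sharper form of that result.

\begin{Lem}\label{lem:annihilator}
Let $f\df P_1\to P_0$ be such that all $f^{\oplus t}$ have maximal rank, and let
$\cZ=\cZ(P_1,P_0)$. Then $f$ is adapted to $\fa=\fa_\cZ$.
\end{Lem}

\begin{proof}
We have $\cZ_t=\cZ(P_1^t,P_0^t)$. By Theorem~\ref{thm:plamondon}, $\fa$ is the
intersection of the annihilators of the modules $\Cok(g)$, where $t\ge1$ and
$g\df P_1^t\to P_0^t$ has maximal rank.

Let $x\in P_1$ with $f(x)\in\fa P_0$. Take such a map $g$ and any
$h\df P_1\to P_0^t$, and consider
$$
F=\begin{pmatrix}f&0\\h&g\end{pmatrix}\df P_1\oplus P_1^t\to P_0\oplus P_0^t.
$$
Its rank is at least $\rk(f)+\rk(g)=r(P_1^{t+1},P_0^{t+1})$, so equality holds.
This has two consequences: $h(\Ker f)\subseteq\Ima(g)$, and $\fa$ annihilates
$\Cok(F)$. By the second, $(f(x),0)\in\Ima(F)$. So there is a $y\in P_1$ with
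$f(y)=f(x)$ and $h(y)\in\Ima(g)$. By the first, applied to $x-y$, we get
$h(x)\in\Ima(g)$.

Hence every homomorphism $P_1\to\Cok(g)$ kills $x$. We apply this to
$u\mapsto\varphi(u)m$ with $\varphi\in\Hom_A(P_1,A)$ and $m\in\Cok(g)$, and find
$\varphi(x)\in\fa$ for all $\varphi$. As $P_1$ is projective, $x\in\fa P_1$.

We have shown $f^{-1}(\fa P_0)=\fa P_1$, so $(A/\fa)\otimes f$ is injective.
Since $\fa P_0\subseteq\Ima(f)$, it also follows that $f(\fa P_1)=\fa P_0$.
\end{proof}

Thus a strongly $\tau$-regular module in $\cZ$ belongs to $\cX(\fa_\cZ)$.
Dually, a strongly $\tau^-$-regular module in $\cZ$ belongs to $\cY(\fa_\cZ)$.

\begin{Prop}\label{prop:vertex}
The right vertex ideals are precisely the ideals $\fa_\cZ$ with
$\cZ\in\irr^\tau_{\rm st}(A)$. Each is the only right ideal with its dimension
vector. Dually, the left vertex ideals are the $\fa_\cZ$ with
$\cZ\in\irr^{\tau^-}_{\rm st}(A)$.
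\end{Prop}

\begin{proof}
Let $f$, $\cZ$ and $\fa$ be as in Lemma~\ref{lem:annihilator}, and let $\theta$
be the weight of $f$. By \eqref{eq:bound} and Lemma~\ref{lem:adapted}(ii), every
right ideal $\fu$ satisfies $\theta(A/\fu)\le\theta(A/\fa)$. If equality holds,
then $\fu$ annihilates the cokernel of each map $P_1^t\to P_0^t$ of maximal
rank, so $\fu\subseteq\fa$. Therefore, among the right ideals minimizing
$\theta$, the ideal $\fa$ is the unique one of largest dimension.
Its dimension vector is thus a vertex, and no other right ideal shares it.

Conversely, a given vertex is the unique minimum on the polytope of some
integral linear function $\theta$. This function is the weight attached to a
pair $(P_1,P_0)$. By \eqref{eq:scale}, we can apply Lemma~\ref{lem:annihilator}
to $\cZ=\cZ(P_1^s,P_0^s)$ for some $s$. Then $\fa_\cZ$ minimizes $\theta$, so its
dimension vector is the given vertex.
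\end{proof}

\subsection{A general short exact sequence}

\begin{Prop}\label{prop:sequence}
Assume that $\irr^\tau_{\rm st}(A)=\irr^{\tau^-}_{\rm st}(A)$.
Let $\fa$ be a vertex ideal and $B=A/\fa$.
Then there are $\cZ',\cZ''\in\irr^\tau_{\rm st}(A)$ and an exact sequence
\begin{equation}\label{eq:ses}
0\to B\to N'\to N''\to0
\end{equation}
in which $N'\in\cZ'$ and $N''\in\cZ''$ both lie in $\cX(\fa)\cap\cY(\fa)$.
Moreover, $N'$ and $N''$ can be required to have any given properties which hold
for general modules in $\cZ'$ and in $\cZ''$, respectively.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:vertex} and the assumption, $\fa=\fa_\cZ$ with
$\cZ=\cZ(P_1,P_0)$ as in Lemma~\ref{lem:annihilator}.
Finitely many of the annihilators in the proof of that lemma already intersect
in $\fa$. So for some $t$ there is a map $P_1^t\to P_0^t$ of maximal rank whose
cokernel $C$ is a faithful $B$-module. Choose an embedding $B\to C^k$, and
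follow it by the inclusion of $C^k$ as a summand of $C^{k+1}$.

With $s=t(k+1)$, we obtain a map $g_0\df P_1^s\to P_0^s$ adapted to $\fa$ and a
map $v_0\df A\to P_0^s$ inducing an embedding $B\to\Cok(g_0)$.
Both $\Cok(g_0)$ and $\Cok(g_0,v_0)$ are faithful $B$-modules. Since
$\dim\Cok(g_0,v_0)=\dim\Cok(g_0)-\dim B$, the map $(g_0,v_0)$ is adapted to $\fa$
as well. Put
$$
\cZ':=\cZ(P_1^s,P_0^s),\qquad\cZ'':=\cZ(P_1^s\oplus A,P_0^s).
$$
By Lemma~\ref{lem:adapted}(ii), these components lie in $\irr^\tau_{\rm st}(A)$,
and $\fa$ is contained in $\fa_{\cZ'}$ and in $\fa_{\cZ''}$.
Faithfulness gives $\fa_{\cZ'}=\fa_{\cZ''}=\fa$.
By the assumption and Theorem~\ref{thm:additive} with its dual, a general module
in either component is strongly $\tau$-regular and strongly $\tau^-$-regular.
Hence it lies in $\cX(\fa)\cap\cY(\fa)$.

Now take $(g,v)$ general in $\Hom_A(P_1^s\oplus A,P_0^s)$. Then $g$ is general in
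$\Hom_A(P_1^s,P_0^s)$. By Theorem~\ref{thm:plamondon}, the modules $N'=\Cok(g)$
and $N''=\Cok(g,v)$ have the required properties. The kernel of $N'\to N''$ is a
cyclic $B$-module of dimension $\dim B$, so it is isomorphic to $B$.
\end{proof}

\section{A criterion for arbitrary algebras}\label{sec:4}

The next lemma is the computation carried out for simple modules in
\cite[Section~4]{BHS26}.

\begin{Lem}\label{lem:balanced}
If $X$ is balanced, then
$$
\ext^1_A(X,M)-\hom_A(X,M)\equiv\ext^1_A(M,X)-\hom_A(M,X).
$$
\end{Lem}

\begin{proof}
Using a projective cover and an injective envelope of $X$, the left side is
$\equiv\hom(\Omega X,M)$ and the right side is $\equiv\hom(M,\Omega^{-1}X)$.
By \eqref{eq:AR},
$\hom(\Omega X,M)\equiv\hom(M,\tau\Omega X)\equiv\hom(M,\Omega^{-1}X)$.
\end{proof}

Let $B$ be an algebra with $\idim({}_BB)\le2$, and let
$0\to B\to J^0\to J^1\to J^2\to0$ be the minimal injective resolution. Then
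$\Ext^2_B(DB,B)$ is the cokernel of $\nu_B^{-1}J^1\to\nu_B^{-1}J^2$, which is
$\tau_B^-\Omega_B^{-1}B$. Since $\Hom_B(\nu_B^{-1}J,M)\cong D\Hom_B(M,J)$ for
injective $J$, we get a natural isomorphism
\begin{equation}\label{eq:theta}
\Hom_B(\Ext^2_B(DB,B),M)\cong D\Ext^2_B(M,B).
\end{equation}

\begin{Prop}\label{prop:structure}
Let $\fa$ be an ideal and $B=A/\fa$. If the $A$-modules $B$ and $DB$ are rigid
and balanced, then $B$ is $2$-Iwanaga-Gorenstein, and
$\fa/\fa^2\cong\Ext^2_B(DB,B)$ as left and as right modules.
\end{Prop}

\begin{proof}
By \eqref{eq:extB}, rigidity of $B$ means $\Hom_A(\fa,B)=0$.
Put $\Theta=\tau_B^-\Omega_B^{-1}B$, and let $M$ run through $\md(B)$.
From Lemma~\ref{lem:balanced}, \eqref{eq:ext}, \eqref{eq:extB} and
\eqref{eq:AR} we obtain
\begin{align*}
\hom_B(\fa/\fa^2,M)&=\ext^1_A(B,M)\equiv\ext^1_B(M,B)-\hom_B(M,B)\\
&\equiv\hom_B(M,\Omega_B^{-1}B)\equiv\hom_B(\Theta,M).
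\end{align*}
So $\fa/\fa^2$ and $\Theta$ agree up to projective $B$-summands.
Neither has such a summand: this is clear for $\Theta$, and
$\Hom_B(\fa/\fa^2,B)=0$. Hence $\Theta\cong\fa/\fa^2$ and $\Hom_B(\Theta,B)=0$.
The latter is equivalent to $\idim_B(\Omega_B^{-1}B)\le1$.
Thus $\idim({}_BB)\le2$, and $\fa/\fa^2\cong\Ext^2_B(DB,B)$ as left modules.

Rigidity and balancedness are preserved by $D$. So the same argument applies to
$A^\op$, and it gives $\pdim({}_BDB)\le2$. Together with \eqref{eq:theta} for
$B^\op$, it also gives natural isomorphisms
$$
D(\fa/\fa^2\otimes M)\cong\Hom_{B^\op}(\fa/\fa^2,DM)
\cong D\Ext^2_{B^\op}(DM,B)\cong D\Ext^2_B(DB,M).
$$
Taking $M=B$ yields the isomorphism of right modules.
\end{proof}

\begin{Prop}\label{prop:XY}
Let $B=A/\fa$ be $2$-Iwanaga-Gorenstein with $\fa/\fa^2\cong\Ext^2_B(DB,B)$ as
left and as right modules. Then
$$
\cX(\fa)=\{M\in\md(B)\mid\pdim_B(M)\le1,\ \idim_B(M)\le1\}=\cY(\fa).
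$$
\end{Prop}

\begin{proof}
For $M\in\md(B)$, formula \eqref{eq:theta} and the right exactness of
$\Ext^2_B(DB,-)$ give
$$
\Hom_A(\fa,M)\cong D\Ext^2_B(M,B),\qquad\fa\otimes M\cong\Ext^2_B(DB,M).
$$
So the middle class is contained in the other two.

Let $M\in\cX(\fa)$. Since $\pdim_B(M)\le1$ and $\idim({}_BB)\le2$, we have
$\idim_B(M)\le2$. Hence $\Ext^2_B(-,M)$ is right exact. For each simple
$B$-module $S$, the space $\Ext^2_B(S,M)$ is therefore a quotient of
$\Ext^2_B(DB,M)=0$. This gives $\idim_B(M)\le1$.
The argument for $\cY(\fa)$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(iii) $\implies$ (iv): This is Proposition~\ref{prop:structure}.

(iv) $\implies$ (i): By Lemma~\ref{lem:annihilator} and
Proposition~\ref{prop:vertex}, a strongly $\tau$-regular module lies in
$\cX(\fa)$ for a vertex ideal $\fa$. By Proposition~\ref{prop:XY}, it lies in
$\cY(\fa)$. So it is strongly $\tau^-$-regular by the dual of
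Lemma~\ref{lem:adapted}(iii). The converse is dual.

(i) $\implies$ (ii): This is immediate.

(S3) $\implies$ (ii): Let $\cZ\in\irr^\tau_{\rm st}(A)$. A general $N\in\cZ$ is
strongly $\tau$-regular, and it is $\tau^-$-regular by (S3). Then
$E^-(N)=c(N)=E(N)$, and for all $t$ we get
$$
E^-(N^t)=t^2E^-(N)=t^2E(N)=E(N^t)=c(N^t).
$$
So $\cZ\in\irr^{\tau^-}_{\rm st}(A)$. The other inclusion is dual.

Finally, assume (ii). By Proposition~\ref{prop:vertex}, the left and right
vertex ideals coincide. In \eqref{eq:ses}, both $N'$ and $N''$ have injective
dimension at most one over $B$. Hence $\idim({}_BB)\le2$.
Furthermore, $\Hom_A(\fa,B)\subseteq\Hom_A(\fa,N')=0$, so $B$ is rigid by
\eqref{eq:extB}. Condition (ii) also holds for $A^\op$, and this gives the
statements on $DB$.
\end{proof}

\section{Selfinjective algebras}\label{sec:5}

From now on $A$ is selfinjective. Until the end of Section~\ref{sec:fixed} we
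also assume
$$
\irr^\tau_{\rm st}(A)=\irr^{\tau^-}_{\rm st}(A).
$$
Then a module is $\tau$-rigid if and only if it is $\tau^-$-rigid.
Indeed, a module of either kind has an open orbit, and by the assumption this
orbit meets both the $\tau$-regular and the $\tau^-$-regular locus.

We work with the triangle autoequivalence
$$
\sigma:=\nu\Omega^4\cong\nu^{-1}\tau^2
$$
of $\underline{\md}(A)$. Our goal is to show that it fixes $A/\fa$ for each
vertex ideal $\fa$. By the module $\sigma X$ we mean $\nu\Omega^4X$, formed with
projective covers. It has no non-zero projective summand.

\subsection{Test modules}
For a vertex $i$, let $L_i:=A/A(1-e_i)A$. This is a local algebra.
We write $L(i)$ for $L_i$ regarded as an $A$-module, and we have
$\Hom_A(P(j),L(i))=0$ for $j\ne i$.

\begin{Lem}\label{lem:L}
The algebra $L_i$ is selfinjective, and $\sigma L(i)\cong L(i)$ in
$\underline{\md}(A)$.
\end{Lem}

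\begin{proof}
Put $L=L(i)$ and $P=A(1-e_i)$. The kernel of $P(i)\to L$ is generated by $P$,
and $\Hom_A(P,L)=0$. So $L$ is $\tau$-rigid, and hence $\tau^-$-rigid.
The two terms of its minimal injective presentation therefore have no common
summand. The first term is a sum of copies of $I(i)$, so $\Ext^1_A(S(i),L)=0$.
Thus $L$ is an injective $L_i$-module.

For the second claim we may assume that $L$ is not projective. Then $\tau^-L$
and $\nu^{-1}\tau L$ are indecomposable and not projective.
The module $\tau^-L\oplus P$ is $\tau$-rigid, because
$\Hom_A(\tau^-L\oplus P,L)=0$. The module $\tau L\oplus\nu P$ is $\tau^-$-rigid,
because $\Hom_A(L,\tau L\oplus\nu P)=0$. As $\nu$ is an autoequivalence of
$\md(A)$, the module $\nu^{-1}\tau L\oplus P$ is $\tau^-$-rigid, and so it is
$\tau$-rigid.

Now $P(i)$, $\tau^-L$ and $\nu^{-1}\tau L$ are all complements of $P$.
There are at most two complements, so $\tau^-L\cong\nu^{-1}\tau L$.
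This means $\sigma L\cong L$.
\end{proof}

If there are loops, $\sigma$ need not fix the simple modules. For disjoint
modules, the $L(i)$ can take their place. The use of test objects fixed by a
stable equivalence is modelled on Linckelmann's argument in \cite{L96}.

\begin{Lem}\label{lem:test}
Let $X$ be disjoint without non-zero projective summands, and let
$P_1\to P_0\to X\to0$ be its minimal presentation. Taking tops and socles over
$\End_A(L(i))$, we have:
\begin{itemize}\itemsep2mm
\item[(i)] $\tp\sHom_A(X,L(i))\cong\Hom_A(X,S(i))$, naturally in such modules
$X$;
\item[(ii)] $\dim\soc\Ext^1_A(X,L(i))$ is the multiplicity of $P(i)$ in $P_1$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $L=L(i)$, and let $\pi\df L\to S(i)$ be the projection.
For a projective module $P$, the $\End_A(L)$-module $\Hom_A(P,L)$ is free, and
its rank is the multiplicity of $P(i)$ in $P$. Composition with $\pi$ identifies
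its top with $\Hom_A(P,S(i))$. Its socle is $\Hom_A(P,\soc L)$, since the local
selfinjective algebra $L_i$ has the same one-dimensional socle on both sides.

(i): As $X$ is disjoint, one of $\Hom_A(P_0,L)$ and $\Hom_A(P_1,L)$ is zero.
In both cases $\Hom_A(X,L)=\Hom_A(P_0,L)$. So composition with $\pi$ identifies
the top of $\Hom_A(X,L)$ with $\Hom_A(X,S(i))$.
A map $X\to L$ factoring through a projective module factors through
$P(i)\to L$. The resulting map $X\to P(i)$ is not surjective, since $X$ has no
projective summand. Hence the map is killed by $\pi$. Passing to the stable
category therefore does not change the top.

(ii): If $P(i)$ does not occur in $P_1$, then $\Ext^1_A(X,L)=0$.
Otherwise $\Hom_A(P_0,L)=0$, and so $\Ext^1_A(X,L)=\Hom_A(\Omega X,L)$.
This is a submodule of $\Hom_A(P_1,L)$. It contains the socle
$\Hom_A(P_1,\soc L)$, because $P_1\to\Omega X$ is a projective cover.
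\end{proof}

\begin{Cor}\label{cor:test}
Let $X$ and $Y$ have no non-zero projective summands, and suppose that $X$, $Y$,
$\sigma X$ and $\sigma Y$ are disjoint.
\begin{itemize}\itemsep2mm
\item[(i)] The minimal projective presentations of $X$ and $\sigma X$ have the
same terms.
\item[(ii)] Let $u\df X\to Y$, and let $u^\sigma\df\sigma X\to\sigma Y$ represent
the image of $u$ under $\sigma$. Then $\Cok(u)$ and $\Cok(u^\sigma)$ have
isomorphic tops.
\end{itemize}
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:L}, $\sigma$ induces natural isomorphisms
$$
\sHom_A(X,L(i))\cong\sHom_A(\sigma X,L(i)),\qquad
\Ext^1_A(X,L(i))\cong\Ext^1_A(\sigma X,L(i)).
$$
They are semilinear for an automorphism of $\sEnd_A(L(i))$, so they respect tops
and socles. Now (i) follows from Lemma~\ref{lem:test}.
For (ii), the multiplicity of $S(i)$ in the top of $\Cok(u)$ is the dimension of
the kernel of $\Hom_A(u,S(i))$. By Lemma~\ref{lem:test}(i), this dimension is the
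same for $u$ and $u^\sigma$.
\end{proof}

\subsection{The action of $\sigma$ on general modules}

\begin{Lem}\label{lem:generic}
Let $N$ be general in $\cZ\in\irr^\tau_{\rm st}(A)$. Write $N=X\oplus Q$, where
$Q$ is projective and $X$ has no non-zero projective summand.
Then $X$ and $\sigma X$ are disjoint and $\tau$-regular. They have the same
dimension, and their minimal presentations have the same terms.
\end{Lem}

\begin{proof}
By semicontinuity, the terms $P_1,P_0$ of the minimal presentation are constant
on a dense open subset of $\cZ$. Then $\cZ=\cZ(P_1,P_0)$, and a general map
$f\df P_1\to P_0$ is a minimal presentation. All $f^{\oplus t}$ have maximal
rank, and $\Ker(f)=\Omega^2\Cok(f)$.

The modules $P_1$ and $P_0$ are injective. By the duals of
Theorems~\ref{thm:rank} and \ref{thm:plamondon}, the kernel of a general $f$ is a
general module in a component $\cZ^{(2)}\in\irr^{\tau^-}_{\rm st}(A)$.
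Thus every property of a general module in $\cZ^{(2)}$ holds for $\Omega^2N$,
provided $N$ is general in $\cZ$.

By our assumption $\cZ^{(2)}\in\irr^\tau_{\rm st}(A)$, so we can repeat this
step. We find that $\Omega^4N=\Omega^4X$ has the properties of a general module
in a component $\cZ^{(4)}\in\irr^\tau_{\rm st}(A)$. In particular, it is disjoint
and $\tau$-regular. The same then holds for $\sigma X=\nu\Omega^4X$.
It also holds for the summand $X$ of $N$.

By Corollary~\ref{cor:test}(i), the minimal presentations of $X$ and $\sigma X$
have the same terms. Both have maximal rank, so $\dim X=\dim\sigma X$.
\end{proof}

\subsection{Periodicity of the factor algebras}\label{sec:fixed}

\begin{Prop}\label{prop:fixed}
Let $\fa$ be a vertex ideal and $B=A/\fa$. Then $\sigma B\cong B$ and
$\sigma DB\cong DB$ in $\underline{\md}(A)$.
\end{Prop}

\begin{proof}
Choose the sequence \eqref{eq:ses} so that Lemma~\ref{lem:generic} applies to
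$N'=X'\oplus Q'$ and to $N''=X''\oplus Q''$. Put
$$
M':=\sigma X'\oplus Q',\qquad M'':=\sigma X''\oplus Q''.
$$

Claim 1: The modules $M'$ and $M''$ lie in $\cX(\fa)$. In the Grothendieck group
of $B$-modules of finite projective dimension, we have $[M']-[M'']=[B]$.

Proof: The minimal presentation $P_1\to P_0$ of $N'$ is adapted to $\fa$ by
Lemma~\ref{lem:adapted}(iii). The module $M'$ has the same dimension as $N'$ and
a presentation with the same terms. That presentation is therefore adapted to
$\fa$ as well. Hence $M'\in\cX(\fa)$, and
$[M']=[B\otimes P_0]-[B\otimes P_1]=[N']$. Likewise $M''\in\cX(\fa)$ and
$[M'']=[N'']$. Now use \eqref{eq:ses}. $\square$

Claim 2: There is an epimorphism $M'\to M''$ whose kernel $C$ is isomorphic to
$\sigma B$ in $\underline{\md}(A)$.

Proof: Let $u\df X'\to X''$ be the component of the epimorphism $N'\to N''$.
The component $X'\to Q''$ has its image in the radical, since $X'$ has no
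projective summand. So $Q'$ maps onto the top of $\Cok(u)\oplus Q''$.
By Corollary~\ref{cor:test}(ii) and the projectivity of $Q'$, there is an
epimorphism $Q'\to\Cok(u^\sigma)\oplus Q''$. Lift it to a map $Q'\to M''$.
Together with $u^\sigma\df\sigma X'\to\sigma X''$, this defines an epimorphism
$M'\to M''$. In the stable category it is the image of $N'\to N''$ under
$\sigma$. As $\sigma$ is a triangle functor, its kernel is stably isomorphic to
$\sigma B$. $\square$

Claim 3: We have $C\cong B$.

Proof: By Claim 1, $C$ is a $B$-module with $\pdim_B(C)\le1$ and $[C]=[B]$.
So its minimal resolution $0\to R_1\to R_0\to C\to0$ over $B$ satisfies
$R_0\cong R_1\oplus B$. By Claim 2 and Theorem~\ref{thm:general},
$$
\Ext^1_B(C,C)\subseteq\Ext^1_A(C,C)\cong\Ext^1_A(B,B)=0.
$$
Thus $C$ is $\tau$-rigid over $B$, and hence disjoint over $B$.
This forces $R_1=0$. $\square$

Claims 2 and 3 give $\sigma B\cong B$. Our assumptions also hold for $A^\op$,
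and $D$ turns the functor $\sigma$ of $A^\op$ into $\sigma^{-1}$.
So $\sigma DB\cong DB$ as well.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:general} gives (iii) $\implies$ (iv) $\implies$ (i) $\implies$
(ii), and also (S3) $\implies$ (ii). Assume (ii). Then $B$ and $DB$ are rigid by
Theorem~\ref{thm:general}, and they are fixed by $\nu\Omega^4$ by
Proposition~\ref{prop:fixed}. This is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Projective and injective modules coincide. So by \eqref{eq:star} and
Theorem~\ref{thm:rank} with its dual, every $\tau$-regular module is strongly
$\tau$-regular, and every $\tau^-$-regular module is strongly $\tau^-$-regular.
Hence (i) is (S2), and (ii) is (S3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
Choose $s$ as in \eqref{eq:scale}. Then $\cZ(P_1^{st},P_0^{st})$ lies in
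$\irr^\tau_{\rm st}(A)=\irr^{\tau^-}_{\rm st}(A)$. By Theorem~\ref{thm:additive}
and its dual, its $\tau$-regular modules are strongly $\tau$-regular and its
$\tau^-$-regular modules are strongly $\tau^-$-regular.
Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
We may assume that $X$ has no non-zero projective summand. Its orbit is dense
and open in a component $\cZ\in\irr^\tau_{\rm st}(A)$.
By Lemma~\ref{lem:generic} and Theorems~\ref{thm:rank} and \ref{thm:plamondon},
the module $\sigma X$ lies in $\cZ$ too. It is rigid, so its orbit is open.
Hence $\sigma X\cong X$.
\end{proof}

\begin{thebibliography}{BHS26}

\bibitem[AIR14]{AIR14}
T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

\bibitem[ABS08]{ABS08}
I.~Assem, T.~Br\"ustle, R.~Schiffler,
\emph{Cluster-tilted algebras as trivial extensions},
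Bull. Lond. Math. Soc. 40 (2008), 151--162.

\bibitem[ARS97]{ARS97}
M.~Auslander, I.~Reiten, S.~Smal\o,
\emph{Representation theory of Artin algebras},
Cambridge University Press, 1997.

\bibitem[BKT14]{BKT14}
P.~Baumann, J.~Kamnitzer, P.~Tingley,
\emph{Affine Mirkovi\'c--Vilonen polytopes},
Publ. Math. IH\'ES 120 (2014), 113--205.

\bibitem[BHS26]{BHS26}
G.~Bobi\'nski, C.~Hartung, J.~Schr\"oer, \emph{$E$-symmetric algebras II},
arXiv:2611.13889.

\bibitem[BS25]{BS25}
G.~Bobi\'nski, J.~Schr\"oer,
\emph{Generically $\tau$-regular irreducible components of module varieties},
arXiv:2502.13709.

\bibitem[BS26a]{BS26a}
G.~Bobi\'nski, J.~Schr\"oer,
\emph{On the additivity of projective presentations of maximal rank},
arXiv:2605.13029.

\bibitem[BS26b]{BS26b}
G.~Bobi\'nski, J.~Schr\"oer, \emph{$E$-symmetric algebras I},
arXiv:2610.17070.

\bibitem[B89]{B89}
K.~Bongartz, \emph{A generalization of a theorem of M.~Auslander},
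Bull. Lond. Math. Soc. 21 (1989), 255--256.

\bibitem[DF15]{DF15}
H.~Derksen, J.~Fei, \emph{General presentations of algebras},
Adv. Math. 278 (2015), 210--237.

\bibitem[DM18]{DM18}
H.~Derksen, V.~Makam, \emph{On non-commutative rank and tensor rank},
Linear Multilinear Algebra 66 (2018), 1069--1084.

\bibitem[F23]{F23}
J.~Fei, \emph{Tropical $F$-polynomials \& general presentations},
J. Lond. Math. Soc. 107 (2023), 2079--2120.

\bibitem[IQS17]{IQS17}
G.~Ivanyos, Y.~Qiao, K.~V.~Subrahmanyam,
\emph{Non-commutative Edmonds' problem and matrix semi-invariants},
Comput. Complexity 26 (2017), 717--763.

\bibitem[L96]{L96}
M.~Linckelmann,
\emph{Stable equivalences of Morita type for self-injective algebras and
$p$-groups}, Math. Z. 223 (1996), 87--100.

\bibitem[P13]{P13}
P.-G.~Plamondon,
\emph{Generic bases for cluster algebras from the cluster category},
Int. Math. Res. Not. (2013), 2368--2420.

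\end{thebibliography}

\end{document}
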